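\documentclass[oneside,abstracton]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}

\title{Centro-Affine Tensor Valuations without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
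\maketitle

\begin{abstract}
\noindent
We determine the $\SL(n)$-covariant tensor valuations on convex polytopes with the origin in their interiors, without assuming measurability or any other regularity. The result covers every dimension $n\ge2$, every rank and every symmetry type. For $n\geq 3$ and symmetric tensors of rank at least two, the theorem of Haberl and Parapatits remains true once a constant is replaced by an additive function. For vectors and for certain other symmetry types, further valuations appear which are built from K\"ahler differentials of $\R$. We also find the symmetry types for which measurability is automatic.
\end{abstract}

\section{Introduction}

Let $\cP_o^n$, $n\ge2$, be the set of convex polytopes in $\R^n$ having the origin $o$ as an interior point. A map $\mu$ from $\cP_o^n$ to an abelian group is a valuation if
\[
\mu(P\cup Q)+\mu(P\cap Q)=\mu(P)+\mu(Q)
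\]
for all $P,Q\in\cP_o^n$ with convex union. It is $\SL(n)$-covariant if it takes values in a representation of $\SL(n)$ and $\mu(\phi P)=\phi\cdot\mu(P)$ for all $\phi\in\SL(n)$. Representations are always real, continuous and of finite dimension.

The search for analogues of Hadwiger's theorem in this setting goes back to Ludwig \cite{Lud02,Lud03}. Haberl and Parapatits classified the measurable $\SL(n)$-covariant valuations whose values are scalars \cite{HP14,HP16}, vectors \cite{HP16}, and symmetric tensors of any rank \cite{HP17}. Write $x^p\in\Sym^p(\R^n)$ for the $p$-th tensor power of $x$, $P^*$ for the polar body, and $S_p(P,\cdot)$ for the $L_p$ surface area measure. Set
\[
M^{p,0}(P)=(n+p)\int_P x^p\,dx,\qquad M^{0,p}(P)=\int_{S^{n-1}}u^p\,dS_p(P,u).
\]

\begin{theorem}[Haberl and Parapatits \cite{HP17}]\label{th:HP}
For $n\ge3$ and $p\ge2$, the measurable $\SL(n)$-covariant valuations $\cP_o^n\to\Sym^p(\R^n)$ are the maps $P\mapsto c_1M^{p,0}(P)+c_2M^{0,p}(P^*)$, $c_1,c_2\in\R$.
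\end{theorem}

Since then, regularity assumptions have been removed for valuations on larger domains, where the origin may lie on the boundary of a polytope. This was done by Ludwig and Reitzner \cite{LR17} for scalars, by Zeng and Ma \cite{ZM} and Li, Ma and Wang \cite{LMW} for vectors, and by Tang, Li and Leng \cite{TLL} and Zeng and Cheng \cite{ZC} for symmetric tensors. Li and Ma \cite{LM} and Zeng and Yin \cite{ZY} treated non-symmetric tensors of rank at most $n$. These works rest on dissections of simplices with a vertex at the origin. Such simplices are not available in $\cP_o^n$, and the valuations which involve the polar body do not show up there. As is pointed out in \cite{LM,ZC}, no way is known to deduce even Theorem \ref{th:HP} from these results.

In this paper we solve the problem on $\cP_o^n$ itself, with no regularity assumption and for arbitrary tensors.

We begin with symmetric tensors. Denote by $V$ volume, by $[\,\cdot\,]$ the convex hull, and by $\R^{n*}$ the space $\R^n$ with the action $\phi\cdot y=\phi^{-t}y$. For a face $F$ of $P$, let $F^*$ be the conjugate face of $P^*$. If $\xi\colon\R\to\R$ is additive, set
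\[
A^p_\xi(P)=\sum_{v\text{ vertex of }P}\xi\big(V[o,v^*]\big)\,v^p\in\Sym^p(\R^n),\qquad
B^p_\xi(P)=A^p_\xi(P^*)\in\Sym^p(\R^{n*}).
\]
The valuations $B^p_\xi$ are known from \cite{MW,LMW,TLL}. For $\xi(t)=nt$ we have $B^p_\xi=M^{0,p}$.

\begin{theorem}\label{th:sym}
Let $n\ge3$ and $p\ge2$. The $\SL(n)$-covariant valuations $\cP_o^n\to\Sym^p(\R^n)$ are precisely the maps
\[
c\,M^{p,0}+A^p_\xi,
\]
where $c\in\R$ and $\xi\colon\R\to\R$ is additive.
\end{theorem}

For vectors, additive functions do not suffice. Recall that a derivation is an additive map $D\colon\R\to\R$ with $D(st)=sD(t)+tD(s)$. Let $\Omega$ be the real vector space of K\"ahler differentials of $\R$ over $\Q$, which has the dimension of the continuum, and put $\Omega^m=\Lambda^m\Omega$. Linear forms $\psi$ on $\Omega^m$ correspond, via $\psi(dt_1\wedge\dots\wedge dt_m)$, to alternating maps $\R^m\to\R$ that are derivations in each variable.

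Call an $n$-dimensional polytope \emph{admissible} if none of its facet hyperplanes contains $o$. Let $S$ be an admissible simplex with positively oriented vertices $v_0,\dots,v_n$. Let $t_0,\dots,t_n$ be the barycentric coordinates of $o$, and define $y_i$ by $y_i\cdot v_j=1$ for $j\ne i$. Put
\[
K(S)=(\omega_1-\omega_0)\wedge\dots\wedge(\omega_n-\omega_0),\qquad
\omega_i=v_i+\frac{dt_i}{t_i}+y_i\in\R^n\oplus\Omega\oplus\R^{n*}.
\]
We shall see that summation over a dissection of $P$ into admissible simplices defines a valuation $K$ on $\cP_o^n$. For $k+m+l=n$ it has a component in $\Lambda^k\R^n\otimes\Omega^m\otimes\Lambda^l\R^{n*}$. Applying a linear form $\psi$ on $\Omega^m$ gives
\[
K^{k,l}_\psi\colon\cP_o^n\to\Lambda^k\R^n\otimes\Lambda^l\R^{n*}.
\]

\begin{theorem}\label{th:vec}
Let $n\ge3$. The $\SL(n)$-covariant valuations $\cP_o^n\to\R^n$ are precisely the maps
\[
c\,M^{1,0}+A^1_\xi+K^{1,0}_\psi,
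\]
where $c\in\R$, $\xi$ is additive, and $\psi$ is a linear form on $\Omega^{n-1}$.
\end{theorem}

In the plane, let $\rho$ be the rotation with $\rho e_1=e_2$. As in \cite{HP17}, set
\[
M_\rho^{r,s}(P)=\int_{\partial P}x^r(\rho u_x)^s\,(x\cdot u_x)^{1-s}\,d\mathcal H^1(x),
\]
where $u_x$ is the outer unit normal and juxtaposition denotes the symmetric product.

\begin{theorem}\label{th:plane}
Let $p\ge1$. The $\SL(2)$-covariant valuations $\cP_o^2\to\Sym^p(\R^2)$ are precisely the maps
\[
P\mapsto\sum_{\substack{0\le i\le p\\ i\ne p-1}}c_iM_\rho^{i,p-i}(P)+c_{p+1}\,\rho\cdot M^{p,0}(P^*)+A^p_\xi(P)+\rho\cdot B^p_\zeta(P),
\]
where $c_i\in\R$ and $\xi,\zeta$ are additive with $\xi(1)=\zeta(1)=0$.
\end{theorem}

We turn to arbitrary tensors. By complete reducibility it is enough to consider irreducible representations, as Henkel and Wannerer \cite{HW} did for Minkowski valuations. For $\lambda\in\Z^n$ with $\lambda_1\ge\dots\ge\lambda_n$, let $W_\lambda$ be the irreducible representation of $\GL(n)$ with highest weight $\lambda$. Every irreducible representation of $\SL(n)$ is the restriction of some $W_\lambda$, and it determines $\lambda$ up to multiples of $(1,\dots,1)$. Exponents in $\lambda$ will indicate repeated entries.

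Three more families are needed. For a $(j-1)$-dimensional face $F$ of $P$, let $e_F\in\Lambda^j\R^n$ be a unit $j$-vector of $\spn F$. The polytopes $[o,F]$ and $F^*$ have dimensions $j$ and $n-j$. Their volumes $|\cdot|$ and integrals over them are taken in these dimensions. Call $\lambda$ \emph{regular} if it has no zero entry, $\lambda_2\le1$, and $\lambda_{n-1}\ge-1$. In this case let $j$ be the number of positive entries, $r=\max\{\lambda_1-1,0\}$, $s=\max\{-\lambda_n-1,0\}$, and
\[
M_\lambda(P)=\sum_{\dim F=j-1}\int_{[o,F]}x^r\,dx\otimes\int_{F^*}y^s\,dy\otimes e_F\otimes e_F .
\]
Here $y\in\R^{n*}$, and for $j=0$ the sum stands for $\int_{P^*}y^s\,dy$. For a derivation $D$, put
\[
N^j_D(P)=\sum_{\dim F=j-1}\Big(|F^*|\,D\big(|[o,F]|\big)-|[o,F]|\,D\big(|F^*|\big)\Big)\,e_F\otimes e_F .
\]
Finally, a \emph{symbol} on a field $\F$ is an alternating map from $(\F^\times)^n$ to a rational vector space which is a homomorphism in each variable and vanishes whenever two of its arguments add up to $1$. For a real valued symbol $\kappa$ on $\R$, the formula $K_\kappa(S)=\kappa(t_1/t_0,\dots,t_n/t_0)$ defines a valuation in the same way as for $K$. We write $\chi$ for the Euler characteristic.

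Each of these valuations has values in a tensor product of irreducible representations. Below it is understood to be projected onto the irreducible summand with the largest highest weight. Define spaces $\cV_\lambda$ of $W_\lambda$-valued valuations as follows.
\begin{enumerate}[(a)]
\item For $\lambda=(p-1,(-1)^{n-1})$ take all $A^p_\xi$, and for $\lambda=(1^{n-1},1-p)$ take all $B^p_\xi$, where $p\ge0$. For $n=2$ and $\lambda=(1,-1)$ take all sums $A^2_\xi+\rho\cdot B^2_\zeta$.
\item For $\lambda=(1^j,(-1)^{n-j})$ with $2\le j\le n-2$, take all $cM_\lambda+N^j_D$.
\item For every other regular $\lambda$, take all $cM_\lambda$.
\item For $\lambda=(1^k,0^m,(-1)^l)$ with $1\le m\le n-1$, unless covered by (a), take all $K^{k,l}_\psi$.
\item For $\lambda=0$, take all $c\chi+K_\kappa$.
\end{enumerate}
In all remaining cases let $\cV_\lambda=0$. Our main result is the following.

\begin{theorem}\label{th:main}
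Let $n\ge2$ and let $W$ be an irreducible representation of $\SL(n)$. The space of all $\SL(n)$-covariant valuations $\cP_o^n\to W$ is
\[
\bigoplus_{\lambda\colon W_\lambda\cong W}\cV_\lambda .
\]
The parameters in \textup{(a)--(e)} are unique, with two exceptions: $A^1_\xi$ and $B^1_\xi$ vanish precisely for linear $\xi$, and in the plane $A^2_\xi+\rho\cdot B^2_\zeta$ vanishes precisely if $\zeta(t)=-t^2\xi(1/t)$ for all $t\neq0$.
\end{theorem}

\begin{corollary}\label{co:meas}
Let $n\ge3$ and let $W$ be irreducible. A non-measurable $\SL(n)$-covariant valuation $\cP_o^n\to W$ exists if and only if $W$ is a symmetric power of $\R^n$ or $\R^{n*}$, or $W\cong W_\lambda$ with $\lambda\in\{-1,0,1\}^n$. The measurable ones are spanned by the $M_\lambda$ with $\lambda$ regular and $W_\lambda\cong W$, together with $\chi$ if $W$ is trivial.
\end{corollary}

We will show that a covariant valuation is determined by a single coordinate of its values on boxes. The planar case restricts this coordinate in each pair of variables, and these restrictions leave only the list above.

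Several ideas come from earlier work. The sheared Cauchy equation and the splitting of a planar valuation into contributions of edges are taken from \cite{HP17}, where crosspolytopes play the role of our boxes. The symbol of the barycentric coordinates is familiar from Milnor $K$-theory \cite{NS}; see \cite{BE} for a version with differentials and \cite{LP,Xu} for symbols attached to simplicial cones. K\"ahler differentials are also known to occur in scissors congruence and in the homology of $\SL(2)$ \cite{DS,Cat}.

\section{Notation and preliminary results}

Our reference for convex geometry is \cite{Sch}. From now on, covariant means $\SL(n)$-covariant. Let $\Pi^n$ be the group generated by the indicator functions $1_P$, $P\in\cP_o^n$, where functions that agree almost everywhere are identified.

\begin{lemma}\label{le:ext}
The group $\Pi^n$ contains the indicator functions of all admissible polytopes and is generated by those of admissible simplices. For every valuation $\mu$ on $\cP_o^n$, the map $1_P\mapsto\mu(P)$ extends to a homomorphism on $\Pi^n$.
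\end{lemma}

\begin{proof}
Let $H_y=\{x:x\cdot y\le1\}$. Define commuting operators on valuations by $(X_y\mu)(P)=\mu(P\cap H_y)$ and $Y_y=1-X_y$. If $z\in[y,y']$, then $H_z\subseteq H_y\cup H_{y'}$, and the valuation property gives $X_zY_yY_{y'}=0$. Thus $Y_yY_{y'}=Y_zY_yY_{y'}$. By induction,
\[
Y_{y_1}\cdots Y_{y_k}=Y_zY_{y_1}\cdots Y_{y_k}\qquad\text{for all }z\in[y_1,\dots,y_k].
\]
If $P\subseteq H_{y_1}\cup\dots\cup H_{y_k}$, then the minimax theorem provides such a $z$ with $P\subseteq H_z$. In this case, therefore,
\begin{equation}\label{eq:cover}
(Y_{y_1}\cdots Y_{y_k}\mu)(P)=0.
\end{equation}

Suppose that $\sum_ic_i1_{P_i}=0$ almost everywhere. Choose $P_0\in\cP_o^n$ and a finite set $\mathcal Y$ such that each $P_i$ is the intersection of $P_0$ with the $H_y$ for $y$ in some $\mathcal Y_i\subseteq\mathcal Y$. For $U\subseteq\mathcal Y$ put
\[
C_U=\Big(P_0\cap\bigcap_{y\notin U}H_y\Big)\setminus\bigcup_{y\in U}H_y,\qquad
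m_U=\Big(\prod_{y\notin U}X_y\prod_{y\in U}Y_y\,\mu\Big)(P_0).
\]
Then $1_{P_i}=\sum1_{C_U}$ and $\mu(P_i)=\sum m_U$, where both sums run over all $U$ disjoint from $\mathcal Y_i$. If $C_U$ is empty, then $m_U=0$ by \eqref{eq:cover}. If $x\in C_U$, then $(1-\varepsilon)x$ is an interior point of $C_U$ for small $\varepsilon>0$, so the $c_i$ with $U\cap\mathcal Y_i=\emptyset$ add up to zero. Hence $\sum_ic_i\mu(P_i)=0$, and the extension exists.

Every admissible polytope agrees almost everywhere with a set of the form $C_U$. Finally, coning a triangulation of $\partial P$ from a generic interior point dissects $P\in\cP_o^n$ into admissible simplices.
\end{proof}

The extension is again denoted by $\mu$. It is covariant if $\mu$ is. A \emph{box} is a product $I_1\times\dots\times I_n$ of intervals with non-zero endpoints.

\begin{lemma}\label{le:box}
A covariant valuation $\mu\colon\cP_o^n\to W$ that vanishes on all boxes is zero.
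\end{lemma}

\begin{proof}
We use induction on $n$, starting from the trivial case $n=1$. For $J\in\cP_o^1$, the induction hypothesis applies to $B\mapsto\mu(B\times J)$, $B\in\cP_o^{n-1}$. By Lemma \ref{le:ext} and covariance, $\mu$ therefore vanishes on all admissible prisms.

Let $Q$ be admissible. If $v$ avoids finitely many hyperplanes, then $Q+v$ and the prisms $F+[o,v]$ over the facets $F$ of $Q$ are admissible. With $u_F$ the outer normal of $F$, we have
\[
1_{Q+v}-1_Q=\sum_F\sgn(u_F\cdot v)\,1_{F+[o,v]}
\]
almost everywhere. So $\mu(Q+v)=\mu(Q)$. Passing through a generic translate, we see that $\mu$ has the same value $\nu(Q)$ on all admissible translates of an arbitrary $n$-polytope $Q$. The map $\nu$ is translation invariant, covariant, additive under dissections, and zero on prisms. It suffices to show that $\nu(S)=0$ for each simplex $S=[o,v_1,\dots,v_n]$.

Let $\phi v_1=v_1$ and $\phi v_i=v_i-v_1$ for $i\ge2$. For a positive integer $q$, the simplex $[o,qv_1,v_2,\dots,v_n]$ is dissected into translates of $\phi^kS$, $0\le k<q$. Since $\phi$ acts unipotently on $W$, the sum $\sum_{k<q}\phi^k\cdot\nu(S)$ is a polynomial in $q$ of degree at most $\dim W$ without constant term. The same holds for the other edges at $o$. Thus $\nu[o,q_1v_1,\dots,q_nv_n]$ is a polynomial divisible by $q_1\cdots q_n$, and $\nu(qS)$ is a polynomial divisible by $q^n$.

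Now use Hadwiger's canonical dissection. In suitable coordinates, $S=\{1\ge x_1\ge\dots\ge x_n\ge0\}$. Cut $qS$ by the lattice cubes with lower corners $q>k_1\ge\dots\ge k_n\ge0$. Up to translation, a piece depends only on the pattern of equalities among the $k_i$, and a pattern with $j$ distinct values occurs $\binom qj$ times. For $j=n$ the piece is a cube. So $\nu(qS)$ has degree less than $n$, and hence it vanishes.
\end{proof}

Let $W$ be irreducible, with a fixed highest weight vector. The coefficient of this vector in the weight decomposition will be called the \emph{top coordinate}. For example, it is the coefficient of $e_1^p$ in $\Sym^p(\R^n)$ and that of $e_n^p$ in $\Sym^p(\R^{n*})$. The \emph{box function} $\beta_\mu$ of a valuation $\mu\colon\cP_o^n\to W$ is the restriction of its top coordinate to boxes.

We allow oriented intervals $[a',a]$ with arbitrary $a',a\in\R^\times$, so that $\beta_\mu$ is additive in each factor and changes sign if a factor is reversed. We put $s[a',a]=[sa',sa]$. A function of boxes that is additive in each factor is determined by its values on the boxes in $\cP_o^n$. For $f\colon(\R^\times)^n\to\R$, let $\delta f$ assign to $\prod[a_i',a_i]$ the alternating sum of $f$ over the corners, with positive sign at $a=(a_1,\dots,a_n)$. Inside $\delta[\,\cdot\,]$ we abbreviate
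\[
a^\lambda=a_1^{\lambda_1}\cdots a_n^{\lambda_n},\qquad t=a_1\cdots a_n .
\]
For instance, $\beta_V=\delta[t]$ and $\beta_\chi=2^{-n}\delta[\sgn t]$.

\begin{lemma}\label{le:faces}
The maps $A^p_\xi$, $B^p_\xi$, $M_\lambda$ and $N^j_D$ are covariant valuations. Up to non-zero factors depending only on $\lambda$, their box functions are
\[
\delta[a^\lambda\, t\,\xi(1/t)],\qquad\delta[a^\lambda\,\xi(t)/t],\qquad\delta[a^\lambda],\qquad\delta[a^\lambda D(t)/t],
\]
respectively, where $\lambda$ is the weight attached to the valuation in the introduction.
\end{lemma}

\begin{proof}
Let $P\cup Q$ be convex. The support functions of $P\cup Q$ and $P\cap Q$ are the maximum and the minimum of those of $P$ and $Q$. Hence $(P\cup Q)^*=P^*\cap Q^*$ and $(P\cap Q)^*=P^*\cup Q^*$, so composition with polarity preserves valuations. For $x\cdot y=1$, the map $P\mapsto1_P(x)1_{P^*}(y)$ is a valuation as well. Indeed, for $x\in P\cap Q$ we have just seen the required identity, and for $x\in P\setminus Q$ it holds because $P$ and $P\cup Q$ agree near $x$.

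Let $E$ be a $(j-1)$-dimensional affine subspace with $o\notin E$, and let $E^*=\{y:x\cdot y=1\text{ for all }x\in E\}$. The tensor product of the spaces of rational valued functions on $E$ and on $E^*$ embeds into the space of functions on $E\times E^*$. So every biadditive expression in $1_{P\cap E}$ and $1_{P^*\cap E^*}$ is a valuation in $P$. The sets $P\cap E$ and $P^*\cap E^*$ have dimensions $j-1$ and $n-j$ precisely if they are conjugate faces of these dimensions. Summing over $E$ proves the valuation property of all four maps.

If $\phi\in\SL(n)$ multiplies volumes in $\spn F$ by $\alpha$, then $\phi^{-t}$ multiplies volumes in $(\spn F)^\perp$ by $\alpha$, and $\phi\cdot e_F=\pm\alpha e_{\phi F}$. Moreover, the biadditive function $b(s,s')=s'D(s)-sD(s')$ satisfies $b(\alpha s,\alpha s')=\alpha^2b(s,s')$. This gives the covariance of $M_\lambda$ and $N^j_D$. That of $A^p_\xi$ and $B^p_\xi$ is obvious.

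Consider a box $Q\in\cP_o^n$. A corner $a$ has sign $\sgn t$ in $\delta$, and $V[o,a^*]=1/(n!\,|t|)$. The facet of $Q$ in $\{x_n=a_n\}$ is conjugate to $e_n/a_n$ and has cone volume $|a_n|\,|I_1\times\dots\times I_{n-1}|/n$. Since $\xi$ is $\Q$-linear, the first two formulas follow.

Write $Q=Q'\times Q''\subseteq\R^j\times\R^{n-j}$. Up to sign, the coefficient of $e_1\wedge\dots\wedge e_j$ in $e_F$ is the Jacobian of the projection of $\spn F$ to $\R^j$, and also that of the projection of $(\spn F)^\perp$ to $\R^{n-j}$. It is non-zero precisely if $F=F'\times\{v\}$ with a facet $F'$ of $Q'$ and a vertex $v$ of $Q''$. Then $[o,F]$ projects to $[o,F']$, and $F^*$ projects to $[o,v^*]\subseteq(Q'')^*$. These sets dissect $Q'$ and $(Q'')^*$. So the top coordinates of $M_\lambda(Q)$ and $N^j_D(Q)$ are
\[
\int_{Q'}x_1^r\,dx\int_{(Q'')^*}y_n^s\,dy\qquad\text{and}\qquad b\big(|Q'|,|(Q'')^*|\big).
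\]
Cutting $Q'$ and $(Q'')^*$ by the coordinate hyperplanes gives the last two formulas.
\end{proof}

For the next lemma we use a theorem of Ludwig and Reitzner \cite{LR06}: any two dissections of an $n$-polytope into $n$-simplices are connected by finitely many elementary moves. Such a move cuts one simplex into two by a hyperplane through an $(n-2)$-face, or undoes such a cut.

\begin{lemma}\label{le:K}
The maps $K^{k,l}_\psi$ and $K_\kappa$ are well defined covariant valuations. Their box functions are
\[
\pm k!\,\delta\Big[a^\lambda\,\psi\Big(\frac{da_{k+1}}{a_{k+1}}\wedge\dots\wedge\frac{da_{k+m}}{a_{k+m}}\Big)\Big]\qquad\text{and}\qquad\pm\delta\kappa,
\]
where $\lambda=(1^k,0^m,(-1)^l)$.
\end{lemma}

\begin{proof}
Let $\F=\R(x,\eta)$ be the field of rational functions in $x_1,\dots,x_n,\eta_1,\dots,\eta_n$, and let $\sigma$ be a symbol on $\F$. Note that $\sigma$ is insensitive to the signs of its arguments. For $g=(g',g'')\in\R(x)\times\R(x)^n$ put $L(g)=g'+\eta\cdot(g''-g'x)$. This vanishes only for $g=0$. Given a basis $g_0,\dots,g_n$ of $\R^{n+1}$, write $(1,x)=\sum X_ig_i$ and define
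\[
T_i=X_iL(g_i)\in\F^\times,\qquad\Phi(g_0,\dots,g_n)=\sigma(T_1/T_0,\dots,T_n/T_0).
\]
Then $\Phi$ is alternating and does not change when the $g_i$ are rescaled. Using positively oriented generators, we regard it as a function of simplicial cones.

We claim that, for $g=g_0+g_1$,
\begin{equation}\label{eq:move}
\Phi(g_0,g_1,g_2,\dots,g_n)=\Phi(g_0,g,g_2,\dots,g_n)+\Phi(g,g_1,g_2,\dots,g_n).
\end{equation}
The elements $T_2,\dots,T_n$ and $T=T_0+T_1=L(X_0g_0+X_1g_1)\ne0$ are the same for the three bases. Since $T_0/T+T_1/T=1$, the symbol vanishes if both $T_1/T_0$ and $T_0/T$ are among its arguments. Hence $\Phi=\sigma(T_1/T_0,T_2/T,\dots,T_n/T)$. The three values of $T_1/T_0$ are
\[
\frac{X_1L(g_1)}{X_0L(g_0)},\qquad\frac{X_1L(g)}{(X_0-X_1)L(g_0)},\qquad\frac{(X_1-X_0)L(g_1)}{X_0L(g)} .
\]
Up to sign, the first is the product of the other two. This proves \eqref{eq:move}.

By the theorem of Ludwig and Reitzner, applied to cross-sections, $\Phi$ extends to pointed polyhedral cones of full dimension and is additive under dissections. So it respects all integral relations that hold almost everywhere between the indicator functions of such cones inside a common pointed cone. For a polytope or orthant $Q\subseteq\R^n$, let $\Phi(Q)$ be the value on the closed cone over $\{1\}\times Q$. For an admissible simplex we have
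\begin{equation}\label{eq:Ti}
T_i=t_i\,(1-x\cdot y_i)\,\big(1+\eta\cdot(v_i-x)\big).
\end{equation}
For the orthant $a+[0,\infty)^n$ we have $T_i=\eta_i(x_i-a_i)$ for $i\ge1$ and $T_0=1-T_1-\dots-T_n$. A box is an alternating sum of the orthants at its corners. So, with these $T_i$,
\begin{equation}\label{eq:Phibox}
\Phi=(-1)^n\,\delta\big[\sigma(T_1/T_0,\dots,T_n/T_0)\big]\qquad\text{on boxes}.
\end{equation}

First, take $\sigma(f_1,\dots,f_n)=df_1/f_1\wedge\dots\wedge df_n/f_n$, with differentials of $\F$ over $\Q$. We identify $d\eta_i$ with $e_i\in\R^n$ and $-dx_i$ with $e_i\in\R^{n*}$. Then $\Phi(Q)$ is a rational function of $(x,\eta)$ with values in $\Lambda^n(\R^n\oplus\Omega\oplus\R^{n*})$. By \eqref{eq:Ti}, for an admissible simplex $S$ it is regular at $0$, with value $K(S)$. So $K$ extends to a homomorphism on $\Pi^n$. It is covariant because it is so on simplices.

For an orthant,
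\[
\sigma(T_1/T_0,\dots,T_n/T_0)=\frac1{T_0}\bigwedge_{i=1}^n\frac{dT_i}{T_i}
=\frac1{T_0}\bigwedge_{i=1}^n\Big(\frac{d\eta_i}{\eta_i}+\frac{dx_i-da_i}{x_i-a_i}\Big).
\]
At $x=0$, the coefficient of $e_1\wedge\dots\wedge e_k\otimes e_{n-l+1}\wedge\dots\wedge e_n$ is
\[
\pm\frac{1}{(1+\eta\cdot a)\,\eta_1\cdots\eta_k\,a_{n-l+1}\cdots a_n}\,\frac{da_{k+1}}{a_{k+1}}\wedge\dots\wedge\frac{da_{k+m}}{a_{k+m}} .
\]
Expand $(1+\eta\cdot a)^{-1}$ in powers of $\eta$. A term that does not contain $\eta_i$ for some $i\le k$ is independent of $a_i$, so it is annihilated by $\delta$. Of the other terms, only $(-1)^kk!\,\eta_1a_1\cdots\eta_ka_k$ contributes at $\eta=0$. Now \eqref{eq:Phibox} gives the first formula.

Second, for a non-zero polynomial $f$ let $\bar f$ be the coefficient of its lexicographically smallest monomial. This extends to a homomorphism $\F^\times\to\R^\times$. If $f+g=1$, then $\bar f=1$, or $\bar g=1$, or $\bar f+\bar g\in\{0,1\}$. Hence $\sigma(f_1,\dots,f_n)=\kappa(\bar f_1,\dots,\bar f_n)$ is a symbol. By \eqref{eq:Ti}, $\Phi=K_\kappa$ on admissible simplices, and \eqref{eq:Phibox} gives the second formula.
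\end{proof}

\section{Proof of the Main Results}

\subsection{The $1$-dimensional case}

Only two facts about functions of one variable are needed. We say that a function of intervals, or of points of $\R^\times$, has \emph{degree} $d$ if doubling the argument multiplies it by $2^d$.

\begin{lemma}\label{le:one}
Let $g$ be an additive function of oriented intervals which has degree $d\ne0$. Then $f(a)=g[a,2a]/(2^d-1)$ is the unique function of degree $d$ with $g=\delta f$.
\end{lemma}

\begin{proof}
We have $g[a,2a]-g[a',2a']=g[2a',2a]-g[a',a]=(2^d-1)\,g[a',a]$. Two solutions differ by a constant of degree $d$, which is zero.
\end{proof}

Let $\cA_+$ and $\cA_-$ be the spaces of all functions on $\R^\times$ of the form $\xi(t)/t$ and $t\xi(1/t)$, respectively, with additive $\xi$. Both contain the constants. Their elements are even and have degree $0$. The first part of the next lemma goes back to Kurepa \cite{Kur}.

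\begin{lemma}\label{le:der}
Suppose that $h\in\cA_+\cap\cA_-$ and $h(1)=0$, or that $h\in\cA_+\cup\cA_-$ is a homomorphism $\R^\times\to\R$. Then $h(t)=D(t)/t$ for a derivation $D$.
\end{lemma}

\begin{proof}
In the first case, $D(t)=th(t)$ is additive, $D(1)=0$, and $D(t)/t^2$ is additive as a function of $1/t$. From $\frac1{t^2+t}=\frac1t-\frac1{t+1}$ we obtain $D(t^2+t)=(2t+1)D(t)$. So $D(t^2)=2tD(t)$, and polarization gives the product rule. In the second case, $h(1/t)=-h(t)$ shows that $h\in\cA_+$, and the product rule for $th(t)$ is immediate.
\end{proof}

\subsection{The $2$-dimensional case}

In this subsection $W=\Sym^p(\R^2)$ with $p\ge0$, and
\[
\phi_x=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad\tau_t=\begin{pmatrix}t&0\\0&1/t\end{pmatrix},\qquad x\in\R,\ t\in\R^\times .
\]

\subsubsection{Two functional equations}

A \emph{cocycle} is a map $G\colon\R\to W$ with $G(x+y)=G(x)+\phi_xG(y)$. The measurable cocycles were found in \cite{HP17}.

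\begin{lemma}\label{le:cocycle}
The cocycles are the maps $G(x)=\int_0^x\phi_zw\,dz+\xi(x)e_1^p$, where $w\in W$ and $\xi$ is additive with $\xi(1)=0$.
\end{lemma}

\begin{proof}
These maps are clearly cocycles. Since $\int_0^1\phi_z\,dz$ is unipotent on $W$, it remains to consider a cocycle with $G(1)=0$. Then $G(x)=G(x+1)=\phi_1G(x)$. So $G$ has values in $\R e_1^p$ and is additive.
\end{proof}

Let $\cC$ be the space of cocycles modulo those of the form $(\phi_x-1)w$. The group $\R^\times$ acts on $\cC$ by $(\tau_tG)(x)=\tau_tG(x/t^2)$. If $w$ has no $e_2^p$-component, then it lies in the image of the generator of $\phi_x$, and $\int_0^x\phi_zw\,dz$ has class zero. Hence
\[
\cC=\cC'+\cC'',
\]
where $\cC'$ is spanned by the class of $\int_0^x\phi_ze_2^p\,dz$ and $\cC''$ consists of the classes of $\xi(x)e_1^p$ with additive $\xi$. Both subspaces are invariant, and $\tau_2$ acts on them by $2^{-p-2}$ and $2^{p-2}$, respectively. So $\tau_2-1$ is invertible on $\cC$ unless $p=2$. That case requires the following lemma.

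\begin{lemma}\label{le:alg}
Put $(\tau_t\xi)(x)=t^2\xi(x/t^2)$. Let $\xi_a$, $a\in\R^\times$, be additive functions with $(\tau_t-1)\xi_a=(\tau_a-1)\xi_t$ for all $a,t$. Then there is an additive $\xi$ such that $\xi_a-(\tau_a-1)\xi$ is linear for every $a$.
\end{lemma}

\begin{proof}
View the ring $\cR=\R\otimes_\Q\R$ as a real vector space through its first factor, and let $J$ be the kernel of the multiplication $\cR\to\R$. Identify an additive $\xi$ with the linear form $s\otimes x\mapsto s\xi(x)$ on $\cR$. The linear functions correspond to the forms that vanish on $J$. The ideal $J$ is generated by the elements $j_t=t^2\otimes t^{-2}-1$, and $((\tau_t-1)\xi)(z)=\xi(j_tz)$. For $y=\sum y_aj_a$ and $z=\sum z_tj_t$ in $J$, the hypothesis gives
\[
\sum_a\xi_a(y_az)=\sum_t\xi_t(z_ty).
\]
So this number depends only on $y$ and $z$, and it defines a linear form on $\Sym^2_\cR(J)$.

The product map $\Sym^2_\cR(J)\to J^2$ is bijective. Indeed, by passing to a direct limit we may replace $\R$ by a finitely generated subfield $\F$. Then $\F\otimes_\Q\F$ is a localization of a smooth $\Q$-algebra, hence a regular Noetherian ring, and $J$ is a maximal ideal. Thus $J$ is locally the unit ideal or generated by a regular sequence. For such ideals symmetric and ordinary powers agree \cite{Mic}.

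We have obtained a linear form on $J^2$, which we extend to a linear form $\xi$ on $\cR$. Then $\xi(j_az)=\xi_a(z)$ for all $z\in J$, as required.
\end{proof}

\subsubsection{Splitting over edges}

Consider a closed polygon $(v_1,\dots,v_k)$ in which consecutive vertices are linearly independent. Its winding number function is the sum of those of the triangles $(w,v_i,v_{i+1})$ for generic $w$, so it belongs to $\Pi^2$. The value of a valuation $\mu$ on this function is denoted by $\mu(v_1,\dots,v_k)$. In the sequel, pairs and triples of vectors are always pairwise independent. The function $\mu(u,v,w)$ is alternating and vanishes on collinear triples. For a function $F$ of pairs put $\partial F(u,v,w)=F(u,v)+F(v,w)+F(w,u)$.

For a cocycle $G$, the formula
\[
F_G\big(g(xe_1+e_2),g(ye_1+e_2)\big)=g\big(G(y)-G(x)\big),\qquad g\in\SL(2),
\]
defines a covariant antisymmetric function of pairs such that $\partial F_G$ vanishes on collinear triples. Conversely, every function $F$ with these properties equals $F_G$ for the cocycle $G(x)=F(e_2,xe_1+e_2)$, $G(0)=0$. Summing $F_G$ over the counter-clockwise edges of a polygon gives a covariant valuation $E_G$. Since $\rho\phi^{-t}=\phi\rho$ for $\phi\in\SL(2)$, also $E_G^*(P)=E_G(\rho P^*)$ is a covariant valuation. Parametrizing an edge shows that
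\begin{equation}\label{eq:names}
\begin{aligned}
G(x)&=\textstyle\int_0^x\phi_z(e_1^se_2^r)\,dz&&\text{gives}\quad E_G=\pm M_\rho^{r,s},\\
G(x)&=\textstyle\int_0^x\phi_ze_2^p\,dz&&\text{gives}\quad E_G^*(P)=-\rho\cdot M^{p,0}(P^*),\\
G(x)&=\xi(x)e_1^p&&\text{gives}\quad E_G=\pm2\rho\cdot B^p_\xi\ \text{ and }\ E_G^*=\pm2A^p_\xi .
\end{aligned}
\end{equation}
Note that $M_\rho^{p-1,1}=0$, since an edge $(u,v)$ contributes $(v^p-u^p)/p$.

Polarity followed by $\rho$ takes the line through $e_1$ with direction $xe_1+e_2$ to the point $xe_1+e_2$. So $E_G^*$ is a sum over vertices: a vertex $ge_1$ whose incoming and outgoing edges are parallel to $g(xe_1+e_2)$ and $g(ye_1+e_2)$ contributes $g(G(y)-G(x))$. Choose one $g$ for each point and group the terms by edges. This shows that the sum is additive in the boundary chain, so the description holds for all closed polygons.

Now let $\mu\colon\cP_o^2\to W$ be a covariant valuation. For $a\in\R^\times$ there is a function $f_a\colon\R^2\setminus\R e_1\to W$, unique up to a constant, with
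\begin{equation}\label{eq:fa}
f_a(u)-f_a(v)=\mu(ae_1,u,e_1,v)\qquad\text{for all }u,v\notin\R e_1 .
\end{equation}
If $u,v$ are independent, then the right hand side equals $\mu(ae_1,u,v)-\mu(e_1,u,v)$. By covariance, $\phi_xf_a(u)-f_a(\phi_xu)$ does not depend on $u$. As a function of $x$ it is a cocycle, which we call the \emph{defect} of $f_a$. Its class $\theta(a)\in\cC$ does not depend on the constant. With $(\tau_tf)(u)=\tau_tf(\tau_t^{-1}u)$, covariance also shows that
\begin{equation}\label{eq:fta}
f_{ta}-f_t-\tau_tf_a\quad\text{is constant}.
\end{equation}
Hence $\theta(ta)=\theta(t)+\tau_t\theta(a)$, and in particular
\begin{equation}\label{eq:theta}
(\tau_2-1)\theta(a)=(\tau_a-1)\theta(2).
\end{equation}

\begin{lemma}\label{le:theta}
By adding a suitable $E_G^*$ to $\mu$, one can achieve $\theta=0$.
\end{lemma}

\begin{proof}
We first compute $\theta$ for $E_G^*$. In \eqref{eq:fa}, the vertices $u$ and $v$ contribute a summand to $f_a$ that commutes with all $\phi_x$. The vertices $ae_1$ and $e_1$ contribute $\tau_af-f$, where $f(u)=G((u_1-1)/u_2)$. The defect of $f$ is $-G$. So $E_G^*$ has $\theta(a)=(1-\tau_a)[G]$.

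Thus it suffices to find $\theta_0\in\cC$ such that $\mu$ has $\theta(a)=(\tau_a-1)\theta_0$. For $p\ne2$, this follows from \eqref{eq:theta} with $\theta_0=(\tau_2-1)^{-1}\theta(2)$.

Let $p=2$. The same argument removes the component in $\cC'$. So we may choose the constants in such a way that $f_a$ has defect $\xi_ae_1^2$ with additive $\xi_a$. By \eqref{eq:fta}, the function $(\tau_t-1)f_a-(\tau_a-1)f_t$ is a constant $w=w_0e_1^2+w_1e_1e_2+w_2e_2^2$. Taking defects gives
\begin{equation}\label{eq:comm}
(\phi_x-1)w=\big((\tau_t-1)\xi_a-(\tau_a-1)\xi_t\big)(x)\,e_1^2 .
\end{equation}
Hence $w_2=0$. Let $Q_\pm(a,t)$ be the $e_1e_2$-coefficient of $\mu(ae_1,\pm te_2,e_1,\pm e_2)$. Evaluating the constant function at $e_2$ and at $-e_2$ yields
\[
w_1=Q_+(a,t)-Q_+(t,a)=Q_-(a,t)-Q_-(t,a).
\]
The rotation $\rho^{-1}$ maps $(ae_1,te_2,e_1,e_2)$ to the reverse of $(te_1,-ae_2,e_1,-e_2)$, and it changes the sign of the $e_1e_2$-coefficient. So $Q_-(t,a)=Q_+(a,t)$, and therefore $w_1=0$. Thus both sides of \eqref{eq:comm} vanish. Since linear multiples of $e_1^2$ have class zero, Lemma \ref{le:alg} provides $\theta_0$.
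\end{proof}

For a triple $u,v,w$ we write $\alpha=\det(v,w)$, $\beta=\det(w,u)$ and $\gamma=\det(u,v)$. For an alternating bihomomorphism $\kappa\colon(\R^\times)^2\to\R$, put
\[
\hat\kappa(u,v,w)=\kappa(\alpha,\beta)+\kappa(\beta,\gamma)+\kappa(\gamma,\alpha)=\kappa(\beta/\alpha,\gamma/\alpha).
\]
For even $p$, let $z(u,v)=(uv/\det(u,v))^{p/2}\in W$. This tensor depends only on the lines spanned by $u$ and $v$. For odd $p$, let $z=0$.

\begin{lemma}\label{le:split}
Suppose that $\theta=0$. Then there are a covariant antisymmetric function $F$ of pairs, an alternating bihomomorphism $\kappa$, and a homomorphism $\ell\colon\R^\times\to\R$ such that the function $C=\mu-\hat\kappa-\partial F$ of triples satisfies
\begin{equation}\label{eq:C}
C(au,v,w)-C(u,v,w)=\ell(a)\big(z(u,v)-z(u,w)\big).
\end{equation}
Here $\kappa=0$ unless $p=0$, and $\ell=0$ unless $4$ divides $p$.
\end{lemma}

\begin{proof}
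Choose all $f_a$ with defect zero. They are then unique up to multiples of $e_1^p$. The constants in \eqref{eq:fta} form a $2$-cocycle of the group $\R^\times$ with values in $\R e_1^p$, which we are free to change by coboundaries. We use two standard facts from group cohomology \cite{Bro}. For $p\ge1$, the central element $2$ acts on the coefficients by $2^p\ne1$, so the cohomology vanishes. For $p=0$, every class is represented by an alternating bihomomorphism. Thus we may assume that $f_{ta}=f_t+\tau_tf_a+\kappa(t,a)$, with $\kappa=0$ for $p\ge1$.

The functions $\tilde f_a(u)=f_a(u)-\kappa(a,u_2)$ satisfy $\tilde f_{ta}=\tilde f_t+\tau_t\tilde f_a$. Define $f$ on $\R^2\setminus\R e_1$ by $f(\phi_x(te_2))=\phi_x\tau_t^{-1}\tilde f_t(e_2)$. Then $\tilde f_a=\tau_af-f$, since both sides commute with $\phi_x$ and agree at all $te_2$. The formula $F_0(ge_1,gu)=gf(u)$, $g\in\SL(2)$, defines a covariant function of pairs. As $\hat\kappa(ae_1,u,v)-\hat\kappa(e_1,u,v)=\kappa(a,u_2/v_2)$, the function $\tilde\mu=\mu-\hat\kappa$ satisfies
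\begin{equation}\label{eq:F0}
\tilde\mu(au,v,w)-\tilde\mu(u,v,w)=F_0(au,v)-F_0(u,v)-F_0(au,w)+F_0(u,w).
\end{equation}

Let $S(u,v)=F_0(u,v)+F_0(v,u)$. Rescale both $u$ and $v$ in \eqref{eq:F0}, in either order. Since $\tilde\mu$ is alternating, we find that $S(ae_1,be_2)$ is the sum of a function of $a$ and a function of $b$. Its coefficient $s(a,b)=g(a)+h(b)$ at $e_1^{p-i}e_2^i$ satisfies $s(ta,b/t)=t^ds(a,b)$ with $d=p-2i$.

If $d\ne0$, then $g(ta)-t^dg(a)$ is independent of $a$. Computing $g(2a)$ in two ways shows that $g(a)$ is a linear combination of $a^d$ and $1$. The same argument applies to $h$, and we get $s(a,b)=c_1a^d+c_2b^{-d}$. If $d=0$, then $s$ depends only on $ab$, so it is a constant plus a homomorphism evaluated at $ab$.

Every pair is an $\SL(2)$-image of some $(ae_1,be_2)$. Hence $S$ is the sum of a covariant function invariant under rescaling of $u$, one invariant under rescaling of $v$, and a homomorphism of $\det(u,v)$ times $z(u,v)$. Symmetrizing gives
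\[
S(u,v)=R(u,v)+R(v,u)+2\ell(\det(u,v))\,z(u,v),
\]
where $R$ is covariant, $R(au,v)=R(u,v)$, and $\ell=0$ unless $4$ divides $p$. Then $F=F_0-R-\ell(\det)\,z$ is antisymmetric, and \eqref{eq:C} follows from \eqref{eq:F0}.
\end{proof}

\subsubsection{The planar classification}

\begin{proof}[Proof of Theorem \ref{th:plane}]
The listed maps are covariant valuations by \eqref{eq:names}. Conversely, each class in $\cC$ has a representative $c\int_0^x\phi_ze_2^p\,dz+\xi(x)e_1^p$ with $\xi(1)=0$. So by Lemma \ref{le:theta} and \eqref{eq:names} we may assume that $\theta=0$. We will show that $F$ in Lemma \ref{le:split} can be chosen such that $C=0$. Then $\partial F$ vanishes on collinear triples, so $\mu=E_G$ for some cocycle $G$, and Lemma \ref{le:cocycle} and \eqref{eq:names} complete the proof.

Let $\pi$ be the coefficient of $e_2^p$, which is invariant under all $\phi_x$. Put $\Gamma(v,w)=\pi C(e_1,v,w)$. For vectors outside $\R e_1$, additivity of winding numbers gives
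\begin{equation}\label{eq:piC}
\pi C(u,v,w)=\partial\Gamma(u,v,w).
\end{equation}
It suffices to achieve $\Gamma=0$. Indeed, then $\pi(g\cdot C(u,v,w))=0$ for a dense set of $g\in\SL(2)$, and $W$ is irreducible.

Set $x=v_1/v_2-w_1/w_2$. We have $\pi z(e_1,\cdot)=0$, and $\pi z(v,w)=x^{-p/2}$ for even $p$. By \eqref{eq:C}, $\Gamma$ is unchanged if $e_1$ is rescaled, and $\Gamma(v,w)-\ell(v_2/w_2)\,\pi z(v,w)$ is unchanged if $v$ or $w$ is rescaled. So the latter is an odd function $\Gamma_0(x)$. Covariance under $\tau_t$ gives $\Gamma_0(t^2x)=t^{-p}\Gamma_0(x)$. For odd $p$, the choice $t=-1$ shows that $\Gamma=0$. For $p=2m$ we obtain, with some $c\in\R$,
\[
\Gamma(v,w)=\big(\ell(v_2/w_2)+c\,(\sgn x)^{m+1}\big)\,x^{-m}.
\]
If $m$ is odd, then $\ell=0$ and $z$ is antisymmetric. Replacing $F$ by $F+cz$ makes $\Gamma$ vanish.

Let $m\ge2$ be even, and let $a\ne b$. By covariance, $\pi C\big((0,1),(1,r-a),(1,r-b)\big)$ is a polynomial in $r$. Put $q_{ab}(r)=(r-a)^m\big((r-b)^m-(a-b)^m\big)$. For $r>\max\{a,b\}$ the signs in \eqref{eq:piC} are constant, so in this range
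\[
\ell(r-a)\,q_{ab}(r)-\ell(r-b)\,q_{ba}(r)
\]
is a polynomial. The choices $(a,b)=(0,1),(1,3),(3,0)$ give a linear system for $\ell(r)$, $\ell(r-1)$, $\ell(r-3)$ with determinant $q_{01}q_{13}q_{30}-q_{10}q_{31}q_{03}$. This polynomial is not zero, because at $r=2$ the first product vanishes and the second does not. So $\ell$ agrees with a rational function for large $r$. Since $\ell(r^2)=2\ell(r)$, that function is zero, and hence $\ell=0$.

Finally, for $(a,b)=(0,1)$ and $r<1$, $r\neq0$, the right hand side of \eqref{eq:piC} equals
\[
c\,\big(\sgn(r)\,q_{01}(r)-(r-1)^m\big).
\]
This is a polynomial only if $c=0$. Thus $\Gamma=0$.
\end{proof}

Invariant planar valuations arise when tensors are restricted to $\SL(2)$, so we also need the case $p=0$.

\begin{lemma}\label{le:scalar}
Every $\SL(2)$-invariant valuation $\cP_o^2\to\R$ has the form $c\chi+K_\kappa+A^0_\xi+B^0_\zeta$.
\end{lemma}

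\begin{proof}
After subtracting some $A^0_\xi$, Lemma \ref{le:split} applies. Since $z=1$, the alternating function $C$ depends only on the three lines spanned by its arguments. There are two $\SL(2)$-orbits of such triples of lines, so $C$ is a multiple of $\sgn(\alpha\beta\gamma)$. Moreover, $F(u,v)$ depends only on $\det(u,v)$, and the winding number around $o$ is
\[
\chi(u,v,w)=\tfrac14\big(\sgn\alpha+\sgn\beta+\sgn\gamma+\sgn(\alpha\beta\gamma)\big).
\]
Hence $\mu=c\chi+\hat\kappa+g(\alpha)+g(\beta)+g(\gamma)$ with an odd function $g$ on $\R$. Collinear triples give
\begin{equation}\label{eq:collinear}
g(\alpha)+g(\beta)+g(\gamma)=-\kappa(\beta/\alpha,\gamma/\alpha)\qquad\text{if }\alpha+\beta+\gamma=0,\ \alpha\beta\gamma\neq0 .
\end{equation}
So $x\mapsto g(tx)-g(x)$ is additive for each $t\in\R^\times$. Let $\zeta(x)=g(2x)-g(x)$ and $h=g-\zeta$. Then $h(2x)=h(x)$. The function $x\mapsto h(tx)-h(x)$ is additive and of degree $0$, hence zero. Taking $t=-1$ gives $h=0$. Thus $g$ is additive, and \eqref{eq:collinear} shows that $\kappa$ is a symbol. It remains to note that $\alpha+\beta+\gamma$ is twice the signed area, and that $\alpha,\beta,\gamma$ are proportional to the barycentric coordinates of $o$.
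\end{proof}

For integers $k\ge l$ with $(k,l)\ne(0,0)$, define a space $\cA_{k,l}$ of functions on $\R^\times$. If $l\ge2$ or $k\le-2$, it is zero. Otherwise it is spanned by the constants, by $\cA_+$ if $k=1$, and by $\cA_-$ if $l=-1$.

\begin{lemma}\label{le:planebox}
Let $\mu\colon\cP_o^2\to\Sym^p(\R^2)$ be a covariant valuation. Then $\beta_\mu$ is a sum of functions $\beta_{k,l}$ of degree $(k,l)$ with $k-l=p$, where
\begin{equation}\label{eq:pair}
\beta_{k,l}=\delta[a_1^ka_2^l\,h(t)]\ \text{ with }h\in\cA_{k,l},\qquad
\beta_{0,0}=\delta[\kappa(a_1,a_2)+c\sgn t]
\end{equation}
with a symbol $\kappa$ and $c\in\R$. If $\beta_\mu=0$, then $\mu=0$.
\end{lemma}

\begin{proof}
Let $s\ge1$. Only horizontal edges contribute to the top coordinate of $M_\rho^{r,s}$ on a box, and they give $\frac{(-1)^s}{r+1}\delta[a_1^{r+1}a_2^{1-s}]$. The box functions of the other valuations in Theorem \ref{th:plane} and Lemma \ref{le:scalar} are given by Lemmas \ref{le:faces} and \ref{le:K}. This proves \eqref{eq:pair}.

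Let $\beta_\mu=0$. For $p=0$, Lemma \ref{le:box} shows that $\mu=0$. For $p\ge1$, write $\mu$ as in Theorem \ref{th:plane}. Each $\beta_{k,l}$ vanishes. By Lemma \ref{le:one}, the corresponding $h$ is constant, and it is zero if $kl\ne0$. The coefficients $c_i$ belong to distinct degrees with $kl\neq0$. So evaluation at $t=1$ shows that all $c_i$ vanish. If $p\ne2$, then $\xi$ and $\zeta$ belong to different degrees, so they vanish as well.

If $p=2$, then $t\xi(1/t)+\zeta(t)/t=0$. By Lemma \ref{le:der}, $\xi=\zeta=D$ is a derivation. On boxes, the $e_1e_2$-coefficient of $\mu$ then equals
\[
\delta[t\,D(1/t)]=-\delta[D(a_1)/a_1+D(a_2)/a_2]=0 .
\]
The $e_1^2$-coefficient vanishes by assumption, and the $e_2^2$-coefficient by covariance under $\rho$. Lemma \ref{le:box} gives $\mu=0$.
\end{proof}

\subsection{The $n$-dimensional case}

Let $W$ be irreducible and $\mu\colon\cP_o^n\to W$ a covariant valuation. Fix $i<j$ and intervals $I_k\in\cP_o^1$ for $k\ne i,j$. For polygons $B$ in the plane spanned by $e_i$ and $e_j$, the map
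\begin{equation}\label{eq:slice}
B\mapsto\mu\Big(B\times\prod_{k\ne i,j}I_k\Big)
\end{equation}
is a valuation that is covariant under the copy of $\SL(2)$ acting on this plane.

\begin{lemma}\label{le:top}
If $\beta_\mu=0$, then $\mu=0$.
\end{lemma}

\begin{proof}
Suppose that $\mu\ne0$. By Lemma \ref{le:box}, some weight component of $\mu$ is non-zero on a box. Let $\nu$ be maximal among the weights with this property, and let $w\ne0$ be the $\nu$-component of $\mu(Q)$ for a box $Q\in\cP_o^n$.

Fix $i<j$. The weight spaces of $W$ with weights $\nu+k(e_i-e_j)$, $k\in\Z$, form a direct summand for the corresponding $\SL(2)$. Decompose it into irreducible representations. Consider one of them in which $w$ has a non-zero component, and project onto it the valuation \eqref{eq:slice} formed with the factors of $Q$. The resulting valuation is not zero. So by Lemma \ref{le:planebox} its top coordinate is non-zero on some rectangle. This coordinate has weight $\nu+k(e_i-e_j)$ with $k\ge0$, and maximality forces $k=0$.

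Hence $w$ is annihilated by the raising operator of the pair $(i,j)$. This holds for all $i<j$. So $w$ is a highest weight vector of $W$, and $\beta_\mu\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemmas \ref{le:faces} and \ref{le:K}, the elements of $\cV_\lambda$ are covariant valuations, and their box functions have degree $\lambda_i$ in the $i$-th factor. So the sum is direct by Lemma \ref{le:top}. Lemma \ref{le:one} shows that $\delta[a^\lambda h(t)]$ determines a function $h$ of degree $0$ if $\lambda$ has no zero entry, and that it determines $h$ precisely up to a constant if $\lambda$ has one zero entry. To recover $\psi$ and $\kappa$, use the intervals $[1,a_j]$, $a_j>0$, in the factors of degree $0$. Together with Lemma \ref{le:top}, this proves the statement on the parameters.

Let $\mu\colon\cP_o^n\to W$ be a covariant valuation. By Lemma \ref{le:top}, it suffices to show that $\beta_\mu$ is a sum of box functions of elements of the $\cV_\lambda$.

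The highest weight vector of $W$ is also a highest weight vector for the $\SL(2)$ of each pair $i<j$. Apply Lemma \ref{le:planebox} to the component of \eqref{eq:slice} in the summand generated by this vector. It follows that the commuting operators which double one factor of a box act on the span of the rescalings of $\beta_\mu$ diagonalizably, with finitely many eigenvalues. So $\beta_\mu$ is a finite sum of functions $\beta_\lambda\neq0$ of degree $\lambda\in\Z^n$, each of which is a linear combination of rescalings of $\beta_\mu$. They have the following properties.
\begin{enumerate}[(i)]
\item For $i<j$ and fixed other factors, $\beta_\lambda$ is of the form \eqref{eq:pair} in $(I_i,I_j)$, with $(k,l)=(\lambda_i,\lambda_j)$. The differences $\lambda_i-\lambda_j$ are those of the highest weight, so $W_\lambda\cong W$.
\item If $s_1\cdots s_n=1$, then $\beta_\lambda(s_1I_1\times\dots\times s_nI_n)=s^\lambda\beta_\lambda(I_1\times\dots\times I_n)$.
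\end{enumerate}
We show that each $\beta_\lambda$ is the box function of an element of $\cV_\lambda$.

Let $Z=\{j:\lambda_j=0\}$ and $m=|Z|$. Apply Lemma \ref{le:one} to all factors outside $Z$. This gives a function $f$ of points $a_i$, $i\notin Z$, and intervals $I_j$, $j\in Z$, whose alternating sum over the $a_i$ is $\beta_\lambda$. By its explicit form, $f$ inherits (ii).

\smallskip
\emph{First, let $m=0$.} By (ii), $f=a^\lambda h(t)$. By (i) and Lemma \ref{le:one},
\[
0\ne h\in\bigcap_{i<j}\cA_{\lambda_i,\lambda_j}.
\]
The pairs $(1,2)$ and $(n-1,n)$ show that $\lambda$ is regular. For $n=2$, the claim now follows from Lemma \ref{le:faces}. Let $n\ge3$, so that $\lambda_2,\dots,\lambda_{n-1}\in\{-1,1\}$.

If $\lambda_2=\dots=\lambda_n=-1$, then $h\in\cA_{-1,-1}=\cA_-$. If $\lambda_1=\dots=\lambda_{n-1}=1$, then $h\in\cA_{1,1}=\cA_+$. This is case (a). If $\lambda$ is as in (b), then $h\in\cA_+\cap\cA_-$, so $h=c+D(t)/t$ by Lemma \ref{le:der}. Every other regular $\lambda$ contains a pair of entries $(k,1)$, $(-1,l)$ or $(k,l)$ with $k\ge2$ and $l\le-2$. Then $h$ is constant, which is case (c). In each case Lemma \ref{le:faces} provides the required valuation.

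\smallskip
\emph{Second, let $1\le m\le n-1$.} Let $g$ be the function of the $I_j$, $j\in Z$, obtained from $f$ by setting all $a_i=1$. By (ii), $f$ is recovered by rescaling one argument of $g$ by $\prod_{i\notin Z}a_i$ and multiplying by $a^\lambda$. In particular, $g\ne0$.

Let $i\notin Z$ and $j\in Z$. By (i), as a function of $I_j$ alone, $g$ equals $\delta h$ with $h$ in $\cA_{\lambda_i,0}$ or $\cA_{0,\lambda_i}$, according to the sign of $\lambda_i$. For $|\lambda_i|\ge2$ this space consists of constants, which would give $g=0$. Hence $\lambda=(1^k,0^m,(-1)^l)$. Moreover, $h\in\cA_+$ if $k\ge1$, and $h\in\cA_-$ if $l\ge1$.

If $m=1$, then $\beta_\lambda=\delta[a^\lambda h(t)]$. For $k=0$ or $l=0$ this is case (a) with $p=1$. Otherwise $h=c+D(t)/t$ by Lemma \ref{le:der}. Since $\delta$ annihilates terms that do not depend on $a_j$, we get $\beta_\lambda=\delta[a^\lambda D(a_j)/a_j]$. By Lemma \ref{le:K}, this is case (d).

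Let $m\ge2$. The elements of $\cA_\pm$ are even, so $g$ is invariant under each $I_j\mapsto-I_j$. Therefore the term $c\sgn t$ in \eqref{eq:pair} is absent for every pair in $Z$. It follows that $g=\delta\kappa$, where $\kappa=g\big(\prod_{j\in Z}[1,a_j]\big)$ is alternating and a homomorphism in each $a_j$. In particular, $g$ is invariant under rescalings, and $\beta_\lambda=\delta[a^\lambda\kappa]$. In each variable $\kappa$ lies in $\cA_+$ or $\cA_-$. By Lemma \ref{le:der}, the function $\kappa\prod_{j\in Z}a_j$ is thus a derivation in each variable. Consequently, $\kappa=\psi\big(\bigwedge_{j\in Z}da_j/a_j\big)$ for a linear form $\psi$ on $\Omega^m$. By Lemma \ref{le:K}, this is case (d) again.

\smallskip
\emph{Third, let $m=n$.} Split $\beta_\lambda$ into its even and odd parts under $I_1\mapsto-I_1$. Both parts satisfy (i), and the pairs $(1,j)$ show that each has the same parity in all factors. As before, the even part is $\delta\kappa$, where $\kappa$ is now a symbol by (i). The odd part is a multiple of $\delta[\sgn]$ in each factor, hence a multiple of $\delta[\sgn t]$. This is case (e).
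\end{proof}

\begin{proof}[Proof of Theorems \ref{th:sym} and \ref{th:vec}]
We have $W_\lambda\cong\Sym^p(\R^n)$ precisely for $\lambda=(p+q,q,\dots,q)$, $q\in\Z$. Since $n\ge3$, the space $\cV_\lambda$ is zero unless $|q|\le1$. For $q=1$ it is spanned by $M_\lambda=M^{p,0}/(n+p)$. For $q=-1$ it consists of the $A^p_\xi$. For $q=0$ it is zero if $p\ge2$, and it consists of the $K^{1,0}_\psi$ if $p=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:meas}]
The vertex lists of the polytopes in $\cP_o^n$ with a given labelled face lattice form a semialgebraic, hence $\sigma$-compact, set. On this set both $P$ and $M_\lambda(P)$ are continuous. So the preimage of a closed set under $M_\lambda$ is $\sigma$-compact, and $M_\lambda$ is Borel measurable.

Conversely, if $\mu$ is measurable, then so are the functions $\beta_\lambda$, $h$ and $\kappa$ in the proof of Theorem \ref{th:main}. Measurable additive functions are linear, and measurable homomorphisms $\R^\times\to\R$ are multiples of $\log|\cdot|$. Hence each $h$ is constant and each $\kappa$, being alternating, vanishes. By Lemma \ref{le:top}, $\mu$ is a linear combination of the $M_\lambda$ and $\chi$.

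Non-linear additive functions and non-zero derivations exist, and $\Omega^m\ne0$ for all $m$. By the uniqueness of the parameters, further valuations therefore exist precisely if $W\cong W_\lambda$ for some $\lambda$ in (a), (b), (d) or (e). These are the representations in the statement.
\end{proof}

\end{document}
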